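\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\T}{{\scriptscriptstyle\mathrm T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Minimax prediction of VAR processes with and without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vector autoregressive (VAR) models are a standard tool for forecasting multivariate time series. Guarantees for these forecasts usually require a sample that is long compared with the mixing time, which persistent data need not provide. We determine the minimax risk of predicting the next value of a stationary Gaussian VAR process from $T$ steps of its past. For first-order processes of dimension $p$ with relaxation time at most $\tau$, the Kullback--Leibler risk is of order $\frac{p^2}{T}\min\{p,\log(2+p\tau/T)\}$ whenever $T\gtrsim p$. Over all stationary processes of order $q$ it is of order $p^3q^2/T$, although the model has only $p^2q$ parameters. The worst-case squared error of a point forecast is exponentially large in $p^2q^2/T$ when this ratio is large. One procedure, least squares averaged over window lengths, attains all these rates. Both the upper and the lower bounds follow from the growth of a Gram determinant along the trajectory.
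\end{abstract}

\section{Introduction}
Forecasting is one of the main uses of vector autoregression in economics \citep{SW01}, and the same model describes a noisy linear system in control theory \citep{TZMP23}. The classical account of the forecast error goes back to \cite{Ak69}. For a fixed stable process of dimension $p$ and order $q$, estimating the coefficients from $T$ observations adds about $p^2q/T$ to the normalized squared error. This is the number of parameters divided by the sample size, as in regression with independent data.

The approximation is not uniform over the stationarity region. Its finite-sample versions hold after a burn-in period that grows with the mixing time, and many series of interest have roots very close to the unit circle. It is natural to suspect that the burn-in is an artifact of the proofs, since slow mixing can make the coefficients easier to estimate \citep{SMTJR18}.

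For Markov chains on $k\ge3$ states, the cost of slow mixing in prediction was found by \cite{HJW23}: without a spectral gap, the parametric risk $k^2/T$ is multiplied by $\log(T/k^2)$. To our knowledge, the corresponding problem for Gaussian autoregressions has remained open. The purpose of this paper is to solve it. The answer has a different form: no logarithm of $T$ appears, and the risk is multiplied by the dimension of the state.

\subsection{VAR model}
We observe $X_{1-q},\dots,X_T\in\mathbb R^p$ from the process
\begin{equation}\label{model}
X_{t+1}=\Theta W_t+Z_{t+1},\qquad W_t=(X_t^\T,\dots,X_{t-q+1}^\T)^\T\in\mathbb R^n,\qquad n=pq,
\end{equation}
where the $Z_t$ are i.i.d.\ $\cN_p(0,\Sigma_Z)$. The matrix $\Theta\in\mathbb R^{p\times n}$ is unknown and $\Sigma_Z\succ0$ is known. The state satisfies $W_{t+1}=AW_t+BZ_{t+1}$, where $A$ is the companion matrix and $B$ embeds $\mathbb R^p$ as the first block. Let $\mathcal S_{p,q}$ be the set of all $\Theta$ with spectral radius $\rho(A)<1$. Unless stated otherwise, $\Theta\in\mathcal S_{p,q}$ and the process is stationary.

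When $q=1$, let $\Sigma=\Theta\Sigma\Theta^\T+\Sigma_Z$ be the covariance matrix of $X_t$, and set
$$
\mathcal M_p(\tau)=\{\Theta\in\mathcal S_{p,1}:\ \Sigma\preceq\tau\Sigma_Z\},\qquad \mathcal M_p(\infty)=\mathcal S_{p,1}.
$$
The condition $\Sigma\preceq\tau\Sigma_Z$ says that the maximal correlation $\varrho$ between $X_t$ and $X_{t+1}$ satisfies $1-\varrho^2\ge1/\tau$. Thus $1/\tau$ is a spectral gap and $\tau$ is a relaxation time. If $\Sigma_Z=\id_p$ and $\|\Theta\|_\op\le\gamma<1$, one can take $\tau=1/(1-\gamma^2)$.

\subsection{Related work}
Asymptotic prediction errors for stable autoregressions were obtained by \cite{LR85} and \cite{IW03}, among others. The closest precedents for our rates concern a fixed nonstationary model as $T\to\infty$. \cite{Wei87} showed that the accumulated error of least squares grows like the log-determinant of the Gram matrix, and \cite{PP03} proved a matching bound for almost all parameter values. In this setting a unit root contributes the square of its multiplicity; see also \cite{ISY10}. These results are not uniform in the parameter or in the dimension.

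The non-asymptotic literature deals mostly with estimating $\Theta$ \citep{SMTJR18,SR19,JP20,ZT26}. \cite{ZT22} obtain the rate of independent data for the excess risk after a burn-in. \cite{GLSZZ20} bound the regret of online prediction in marginally stable systems in terms of their Jordan structure. \cite{TFS24} show that regression on random walks loses a factor of the dimension when the fit is evaluated on a \emph{new} trajectory. For the continuation of the observed trajectory, with $q=1$ and bounded $\|\Theta\|_\op$, the regret bound for Bayesian ridge regression \citep{KN04} gives a risk of order $p^2\log(T\tau)/T$. This bound diverges at the boundary of the stationarity region. We know of no earlier minimax lower bound for this problem above the parametric rate.

\subsection{Our contributions}
We prove that the minimax Kullback--Leibler risk is of order
\begin{equation}\label{rates}
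\frac{p^2}{T}\min\Bigl\{p,\ \log\Bigl(2+\frac{p\tau}{T}\Bigr)\Bigr\}\quad\text{over }\mathcal M_p(\tau),\qquad\qquad \frac{p^3q^2}{T}\quad\text{over }\mathcal S_{p,q},
\end{equation}
for all $\tau\in[2,\infty]$ and $T\ge32pq$, with absolute constants (Theorems~\ref{th:up}--\ref{th:low2}). In high dimension, the burn-in $T\gtrsim p\tau$ is therefore necessary and sufficient for the parametric rate. Below it the loss is only logarithmic in $\tau$, and it never exceeds a factor $p$. The second rate is new already for scalar processes of order $q$, where it equals $q^2/T$. We also obtain matching bounds for the squared error of point forecasts over $\mathcal S_{p,q}$.

Our proofs bear some resemblance to the work of \cite{EKR23} on change-point detection in stable low-rank VAR processes. Their lower bound puts a prior on the transition matrix, reduces the second moment of the likelihood ratio to a determinant by Gaussian integration, and factorizes this determinant one time step at a time. Their test fits least squares on one stretch of the trajectory and scores the fit on another. Our argument has analogues of these two devices, integrating over the matrix where they integrate over the data. The one-step factors of the determinant then measure the difficulty of prediction, and they yield both of our bounds. The main new ingredient is a comparison of the Gram matrix with its expectation that holds for every $A$ with $\rho(A)\le1$ (Lemmas~\ref{lem:nogap} and~\ref{lem:toep}).

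\subsection{Notation}
We write $\|\cdot\|_2$ for the Euclidean and Frobenius norms, $\|\cdot\|_\op$ for the operator norm, $\preceq$ for the semidefinite order and $M^*$ for the conjugate transpose. The letters $c,C$ denote positive absolute constants that may change from line to line. Mutual information and differential entropy are denoted by $I$ and $\mathrm H$.

\section{Prediction problem}
A density forecast $\widehat Q$ is a distribution on $\mathbb R^p$ that depends on the observations. Its risk, and the minimax risk over a class $\mathcal C$, are
$$
\mathcal R(\widehat Q,\Theta)=\E\,\KL\bigl(\cN_p(\Theta W_T,\Sigma_Z)\,\big\|\,\widehat Q\bigr),\qquad
\mathcal R_T^*(\mathcal C)=\inf_{\widehat Q}\sup_{\Theta\in\mathcal C}\mathcal R(\widehat Q,\Theta).
$$
The loss of a possibly randomized point forecast $\widehat X$ is $\mathcal L(\widehat X)=\|\Sigma_Z^{-1/2}(\widehat X-\Theta W_T)\|_2^2$. In the same units, the unpredictable part $Z_{T+1}$ has mean squared norm $p$.

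\subsection{Transition matrix estimation}
For an interval $[a,b]$, define the Gram matrix, the least-squares estimator and the leverage of the current state:
$$
V_{[a,b]}=\sum_{t=a}^{b-1}W_tW_t^\T,\qquad
\widehat\Theta_{[a,b]}=\sum_{t=a}^{b-1}X_{t+1}W_t^\T V_{[a,b]}^{-1},\qquad
\ell_{[a,b]}=W_b^\T V_{[a,b]}^{-1}W_b.
$$
The Gram matrix is almost surely invertible on the intervals used below. The predictive distribution of $X_{b+1}$ under a flat prior on $\Theta$ is (see \citealp{LB04})
$$
Q_{[a,b]}=\cN_p\bigl(\widehat\Theta_{[a,b]}W_b,\ (1+\ell_{[a,b]})\Sigma_Z\bigr).
$$

\subsection{Forecasting procedure}
Let $h=\lfloor T/2\rfloor$, and let $S$ be uniform on $\{h,\dots,2h-1\}$ and independent of the data. Our forecasts are
\begin{equation}\label{proc}
\widehat Q=\frac1h\sum_{s=h}^{2h-1}Q_{[T-s,T]},\qquad \widehat X=\widehat\Theta_{[T-S,T]}W_T.
\end{equation}
Averaging over window lengths turns a regret bound into a risk bound, as in \cite{YB99} and \cite{HJW23}. There is no tuning parameter, and $\widehat X$ does not use $\Sigma_Z$. Put
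$$
\Lambda_\tau=\min\{p,\log(2+p\tau/T)\}.
$$

\begin{theorem}\label{th:up}
Let $T\ge32n$ and $\Theta\in\mathcal S_{p,q}$. Set $\Lambda=n$, or $\Lambda=\Lambda_\tau$ if $q=1$ and $\Theta\in\mathcal M_p(\tau)$. Then the forecasts \eqref{proc} satisfy, for every $\alpha\in(0,1)$,
$$
\mathcal R(\widehat Q,\Theta)\le C\,\frac{pn\Lambda}{T},\qquad
\P\Bigl\{\mathcal L(\widehat X)>p\bigl(e^{Cn\Lambda/(\alpha T)}-1\bigr)\Bigr\}\le\alpha.
$$
\end{theorem}

\begin{proof}
By stationarity, the loss and the leverage of $Q_{[T-s,T]}$ have the same joint law as those of $Q_{[0,s]}$, viewed as a forecast of $X_{s+1}$. Apply Lemma~\ref{lem:regret}, either with Lemma~\ref{lem:gap} or, conditionally on $W_0$, with Lemma~\ref{lem:nogap}. With $x=n\Lambda/T$ and $\ell=\ell_{[T-S,T]}$, this gives
$$
\E\,\KL\bigl(\cN_p(\Theta W_T,\Sigma_Z)\,\|\,Q_{[T-S,T]}\bigr)\le Cpx,\qquad \E\log(1+\ell)\le Cx.
$$
The first claim follows by convexity of the divergence. The divergence above is at least $\mathcal L(\widehat X)/(2(1+\ell))$. By Markov's inequality, with probability at least $1-\alpha$ we have $\mathcal L(\widehat X)\le pye^y$ for $y=Cx/\alpha$. Finally, $ye^y\le e^{2y}-1$.
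\end{proof}

\begin{remark}
Lemmas~\ref{lem:regret} and~\ref{lem:nogap} do not use stationarity. For every $\Theta$ with $\rho(A)\le1$, every initial state and every $h\ge16n$, the expected losses of $Q_{[0,t]}$ over $h\le t<2h$ sum to at most $Cpn^2$. No bound on the norm or the Jordan structure of $A$ is needed.
\end{remark}

The next two results show that Theorem~\ref{th:up} cannot be improved.

\begin{theorem}\label{th:low1}
Let $q=1$, $T\ge32p$ and $\tau\in[2,\infty]$. Then $\mathcal R_T^*(\mathcal M_p(\tau))\ge c\,p^2\Lambda_\tau/T$.
\end{theorem}

\begin{theorem}\label{th:low2}
Let $n=pq\ge2$ and $T\ge32n$. Then $\mathcal R_T^*(\mathcal S_{p,q})\ge c\,pn^2/T$, and every point forecast $\widetilde X$ satisfies
$$
\sup_{\Theta\in\mathcal S_{p,q}}\P\Bigl\{\mathcal L(\widetilde X)\ge cp\bigl(e^{cn^2/T}-1\bigr)\Bigr\}\ge\frac12.
$$
\end{theorem}

The three theorems together give \eqref{rates}; the case $p=q=1$ is covered by Theorem~\ref{th:low1}. They also show that, for $n\ge2$, guaranteeing $\mathcal L\le\varepsilon p$ with probability $0.9$ over $\mathcal S_{p,q}$ takes a sample of size of order $n^2/\varepsilon$, for $\varepsilon\in(0,1)$. For first-order processes with bounded $\tau$, a sample of size of order $n/\varepsilon$ is enough.

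\begin{remark}
Our bound for point forecasts holds in probability, and we do not claim it in expectation. For $\Sigma_Z=\id_p$, the matrices used to prove Theorem~\ref{th:low1} have operator norm at most $\sqrt2$. We do not claim that lower bound for the smaller class $\{\|\Theta\|_\op\le\gamma\}$.
\end{remark}

\section{Numerical illustration}
For $p\ge2$, the proof of Theorem~\ref{th:low2} gives the explicit bound
\begin{equation}\label{explicit}
\mathcal R_T^*(\mathcal S_{p,q})\ge\frac{\lceil p/2\rceil}{2}\,\frac{K^2}{T+q+K},\qquad K=\lfloor p/2\rfloor q.
\end{equation}
The table compares it with the classical first-order risk $p^2q/(2T)$ of a fixed stable process. The entries are evaluations of these formulas, and no simulation is involved.
\begin{center}
\begin{tabular}{rrr|rr}
$p$&$q$&$T$&classical risk&lower bound \eqref{explicit}\\\hline
100&1&3200&1.56&19.2\\
100&4&12800&1.56&76.9\\
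400&1&12800&6.25&307.6
\end{tabular}
\end{center}

\appendix
\section{Facts from minimax prediction theory}
The map $X_t\mapsto\Sigma_Z^{-1/2}X_t$ preserves the classes, the losses and the procedure \eqref{proc}. We may therefore choose $\Sigma_Z$ freely, and we take $\Sigma_Z=\id_p$ unless stated otherwise.

Under a prior on $\Theta$, the best density forecast is the posterior predictive distribution. Its average risk is the conditional mutual information between $\Theta$ and $X_{T+1}$ given the observations. This quantity is a lower bound on the minimax risk over any class that supports the prior.

Let $q=1$ and $I_t=I(\Theta;X_0,\dots,X_t)$. The Bayes risk at time $t$ equals
$$
I_{t+1}-I_t=\mathrm H(X_{t+1}\mid X_0,\dots,X_t)-\mathrm H(Z_1).
$$
A mixture of stationary processes is stationary, so this is nonincreasing in $t$. Hence, for every $N>T$ and every prior supported by $\mathcal C$,
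\begin{equation}\label{bayes}
\mathcal R_T^*(\mathcal C)\ge (I_N-I_T)/N.
\end{equation}
See \cite{HJW24} for related reductions of prediction to mutual information.

\section{Proof of the upper bound}
Write $V_t=V_{[0,t]}$, $\ell_t=\ell_{[0,t]}$ and $D_t=\KL(\cN_p(\Theta W_t,\id_p)\|Q_{[0,t]})$, and set $k=5n$. We say that the process satisfies condition $(\mathrm C_\Lambda)$ if there is a deterministic matrix $M\succ0$ such that
\begin{equation}\label{cond}
\E V_{2h}\preceq M\qquad\text{and}\qquad
\E e^{-u^\T V_hu/2}\le\Bigl(1+\frac{e^{-\Lambda}}{k}\,u^\T Mu\Bigr)^{-k/2}\quad\text{for all }u\in\mathbb R^n.
\end{equation}

\begin{lemma}[Regret on the second half]\label{lem:regret}
Under $(\mathrm C_\Lambda)$ with $\Lambda\ge1$,
$$
\sum_{t=h}^{2h-1}\E\log(1+\ell_t)\le Cn\Lambda,\qquad \sum_{t=h}^{2h-1}\E D_t\le Cpn\Lambda.
$$
\end{lemma}

\begin{proof}
A linear change of the regressors affects neither $\ell_t$ nor $D_t$, so we assume $M=\id_n$. Write $V=V_h$. By Jensen's inequality, $\E\log\det V\le\E\log\det V_{2h}\le0$.

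\emph{Step 1. The determinant.} Put $a=e^{-\Lambda}/k$. By \eqref{cond},
$$
\E\int(1+a\|u\|_2^2)^ne^{-u^\T Vu/2}\,du\le\int(1+a\|u\|_2^2)^{-3n/2}\,du=\Bigl(\frac\pi a\Bigr)^{n/2}\frac{\Gamma(n)}{\Gamma(3n/2)}\le(Ce^\Lambda)^{n/2}.
$$
In particular, $V$ is almost surely invertible. The inner integral equals $(2\pi)^{n/2}(\det V)^{-1/2}$ times the mean of $(1+a\|u\|_2^2)^n$ under $u\sim\cN_n(0,V^{-1})$. Keep only the direction of largest variance, and use that the $2n$th standard normal moment is at least $(n/e)^n$. This shows that the mean is at least $\max\{1,ce^{-\Lambda}\|V^{-1}\|_\op\}^n$. Jensen's inequality gives
$$
-\tfrac12\E\log\det V+n\,\E\log\max\{1,ce^{-\Lambda}\|V^{-1}\|_\op\}\le Cn\Lambda.
$$
Both terms on the left are nonnegative. Therefore
\begin{equation}\label{gram}
\E\log\det V\ge-Cn\Lambda,\qquad \E\log(1+\|V^{-1}\|_\op)\le C\Lambda.
\end{equation}
Since $\det V_{t+1}=(1+\ell_t)\det V_t$, the first claim follows by telescoping.

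\emph{Step 2. The self-normalized term.} We use the method of mixtures (see \citealp{APS11}) with a heavy-tailed mixing density. Fix one coordinate $z_t$ of $Z_t$, and let
$$
\xi_t=\sum_{j<t}W_jz_{j+1},\qquad s_t=\xi_t^\T V_t^{-1}\xi_t.
$$
Write $s=s_h$. It is integrable because $s\le\sum_{j=1}^hz_j^2$. For each $b\in\mathbb R^n$, the variable $\exp(b^\T\xi_h-b^\T Vb/2)$ has mean one. Integrate it against the density $\pi(b)=c_n(1+\|b\|_2^2/n)^{-n}$, where $c_n^{-1}=(\pi n)^{n/2}\Gamma(n/2)/\Gamma(n)\le C^n$. Completing the square and applying Jensen's inequality, we get
$$
0\ge\E\Bigl[\frac s2+\frac n2\log2\pi-\frac12\log\det V+\log\E_b\,\pi(b)\Bigr],
$$
where $\E_b$ is the mean over $b\sim\cN_n(V^{-1}\xi_h,V^{-1})$. Since $\E_b\|b\|_2^2\le(s+n)\|V^{-1}\|_\op$, Jensen's inequality also gives
$$
\log\E_b\,\pi(b)\ge-Cn-n\log(1+s/n)-n\log(1+\|V^{-1}\|_\op).
$$
Now $n\log(1+s/n)\le n+s/4$ and $\E\log\det V\le0$. With \eqref{gram}, we obtain $\E s_h\le Cn\Lambda$.

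\emph{Step 3. Factorization of the likelihood ratio.} Consider the row of $\Theta$ that corresponds to the chosen coordinate. The likelihood ratio of the first $t$ transitions, integrated over this row with respect to Lebesgue measure, equals $(2\pi)^{n/2}(\det V_t)^{-1/2}e^{s_t/2}$. The quotient of two successive such integrals is the ratio of the predictive density to the true conditional density. So this coordinate contributes
$$
\tfrac12\E\log(1+\ell_t)+\tfrac12\E(s_t-s_{t+1})
$$
to $\E D_t$. Sum over $t$ and over the $p$ coordinates, and use $s_{2h}\ge0$.
\end{proof}

To verify \eqref{cond}, we use the identity, valid for $y\sim\cN(\mu,G)$,
\begin{equation}\label{laplace}
\E e^{-\|y\|_2^2/2}=\det(\id+G)^{-1/2}\exp\bigl\{-\tfrac12\mu^\T(\id+G)^{-1}\mu\bigr\}.
\end{equation}
The blocking argument in the next lemma follows \cite{SMTJR18} and \cite{Zi22}.

\begin{lemma}[With a spectral gap]\label{lem:gap}
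Let $q=1$, $\Theta\in\mathcal M_p(\tau)$ and $h\ge10p$. Then the stationary process satisfies $(\mathrm C_\Lambda)$ with $e^\Lambda=8(1+10p\tau/h)$.
\end{lemma}

\begin{proof}
Take $M=2h\Sigma$. Since $\Theta\Sigma\Theta^\T\preceq(1-1/\tau)\Sigma$, the covariance of $X_{t+j}$ given $X_t$ satisfies
$$
\Sigma-\Theta^j\Sigma(\Theta^j)^\T\succeq\bigl(1-(1-1/\tau)^j\bigr)\Sigma\succeq\frac{j}{j+\tau}\,\Sigma.
$$
Cut $k$ consecutive blocks of length $s=\lfloor(h-1)/k\rfloor\ge h/(2k)$ from $\{1,\dots,h-1\}$. Given the past, the values $u^\T X_t$ on one block form a Gaussian vector whose covariance $G$ satisfies
$$
\tr\,G\ge\frac{s^2}{2(s+\tau)}\,u^\T\Sigma u\ge\frac{e^{-\Lambda}}k\,u^\T Mu.
$$
By \eqref{laplace}, its conditional Laplace transform is at most $(1+\tr\,G)^{-1/2}$. Conditioning successively on the $k$ blocks gives \eqref{cond}.
\end{proof}

\begin{lemma}[Without a spectral gap]\label{lem:nogap}
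Let $\rho(A)\le1$ and $h\ge16n$, and let $W_0$ be deterministic. Then $(\mathrm C_\Lambda)$ holds with $\Lambda=Cn$.
\end{lemma}

\begin{proof}
Take $M=\E V_{2h}$. It is positive definite because $W_q$ has a nondegenerate law. Fix $u$ and put $\mu_t=u^\T A^tW_0$. Then $u^\T Mu=a+b$, where
$$
a=\sum_{t<2h}\mathrm{Var}(u^\T W_t),\qquad b=\sum_{t<2h}\mu_t^2.
$$
Let $\mu$ and $G$ be the mean and the covariance of $(u^\T W_t)_{0\le t<h}$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $G$.

Apart from a zero first row and column, $G=\sum_{i\le p}\mathcal T_i\mathcal T_i^\T$. Here $\mathcal T_i$ is the lower triangular Toeplitz matrix of size $N=h-1$ generated by $f_t^{(i)}=u^\T A^tBe_i$. The sum $\sum_{j\ge k}\lambda_j$ is the minimum of $\tr((\id-P)G)$ over orthogonal projectors $P$ of rank $k-1$. Lemma~\ref{lem:toep}, applied to each $\mathcal T_i$, gives
$$
\sum_{j\ge k}\lambda_j\ge e^{-Cn}N\sum_{i\le p}\sum_{t<3N}(f^{(i)}_t)^2\ge\epsilon a,\qquad \epsilon=e^{-C'n}\le1,
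$$
with an absolute constant $C'$. The Toeplitz matrix generated by $(\mu_t)$ has squared Frobenius norm at most $N\|\mu\|_2^2$. The same lemma, with $R=0$, therefore gives $\|\mu\|_2^2\ge\epsilon b$.

We claim that $\det(\id+G)\ge(1+x)^k$ for $x=\epsilon a/k$. This is clear if $\lambda_k\ge x$. Otherwise, concavity gives $\log(1+\lambda_j)\ge(\lambda_j/x)\log(1+x)$ for all $j\ge k$, and we sum these inequalities.

Finally, $\lambda_1\le a$ and $e^{-y/2}\le(1+y/k)^{-k/2}$ for $y\ge0$. Hence \eqref{laplace} yields
$$
\bigl(\E e^{-u^\T V_hu/2}\bigr)^{-2/k}\ge\Bigl(1+\frac{\epsilon a}k\Bigr)\Bigl(1+\frac{\epsilon b}{k(1+a)}\Bigr)\ge1+\frac{\epsilon^2}{k^2}(a+b).
$$
This is \eqref{cond} with $e^\Lambda=k/\epsilon^2$.
\end{proof}

\section{Proof of the lower bounds}
The hard processes are superpositions of slowly damped oscillations with close frequencies. A sample of length $T$ resolves only a fraction of them, so the state keeps entering directions in which $\Theta$ has not yet been learned. As in \cite{TFS24}, we let one group of coordinates act as regressors for another.

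\begin{proof}[Proof of Theorem~\ref{th:low1}]
The classes increase with $\tau$, and $\Lambda_\tau=p$ for large $\tau$. So we may assume $\tau<\infty$. Set $N=5000T$.

\medskip\noindent\emph{Step 1. Prior on the transition matrix.}
Let $p\ge4$ and $1\le m\le p/4$. Identify $4m$ real coordinates with $(U_t,Y_t)\in\mathbb C^m\times\mathbb C^m$, and let the other coordinates be white noise. We take $\Sigma_Z=\frac12\id_p$, so that the complex innovations are standard. Consider
$$
U_{t+1}=JU_t+Z'_{t+1},\qquad Y_{t+1}=LU_t+Z''_{t+1}.
$$
Here $J$ is a fixed diagonal matrix whose entries have modulus $r<1$. Put $\tau_0=1/(1-r^2)$.

The prior on $L$ is the law of $\sigma G$, where $G$ is an $m\times m$ standard complex Gaussian matrix conditioned on $\|G\|_\op\le6\sqrt m$. Before conditioning, $\E\|G\|_\op\le2\sqrt{2m}$, so this event has probability at least $1/2$. If $\sigma^2\le1/(36m)$, then $\|L\|_\op\le1$. The complex covariance of $(U_t,Y_t)$ then has norm at most $\tau_0(r^2+1)+1=2\tau_0$. Thus the prior is supported by $\mathcal M_p(2\tau_0)$.

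\medskip\noindent\emph{Step 2. Reduction to determinants.}
Let $u_i\in\mathbb C^{T+1}$ be the path of the $i$th coordinate of $U$ at $T+1$ consecutive times. Put
$$
H=\sum_i\E u_iu_i^*,\qquad V=\sum_{t=0}^{N-1}U_tU_t^*.
$$
The process $U$ is independent of $L$, and each row of $L$ has second moment matrix at most $2\sigma^2\id_m$. Condition on $U$, bound the entropy of each coordinate of $(Y_0,\dots,Y_T)$ by the Gaussian one, and apply Jensen's inequality. This gives
\begin{equation}\label{IT}
I_T\le m\log\det(\id+2\sigma^2H).
\end{equation}
The prior density is at most $2(\pi\sigma^2)^{-m^2}$, so $\mathrm H(L)\ge m^2\log(\pi\sigma^2)-\log2$. Given $U$, the error of the least-squares estimator of $L$ from $N$ transitions is Gaussian, with entropy $m^2\log(\pi e)-m\log\det V$. The mean of this quantity bounds $\mathrm H(L\mid X_0,\dots,X_N)$ from above. Hence
\begin{equation}\label{IN}
I_N\ge m\,\E\log\det(\sigma^2V)-2m^2.
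\end{equation}
We will also use that an $a\times b$ standard complex Gaussian matrix $G$ with $a\le b$ satisfies
\begin{equation}\label{wishart}
\E\log\det GG^*=\sum_{j=b-a+1}^b\psi(j)\ge\sum_{j=b-a+1}^b\log(j/2),
\end{equation}
where $\psi$ is the digamma function.

\medskip\noindent\emph{Step 3. The parametric rate.}
For $p\ge4$, take $J=0$, $m=\lfloor p/4\rfloor$ and $\sigma^2=1/T$. Then $H=m\,\id$, and \eqref{IT} gives $I_T\le4m^2$. By \eqref{IN} and \eqref{wishart}, $I_N\ge m^2(\log1250-2)\ge5m^2$. So \eqref{bayes} yields $\mathcal R_T^*(\mathcal M_p(2))\ge cp^2/T$.

For $p\le3$, take $\Sigma_Z=\id_p$ and compare $\Theta_0=0$ with $\Theta_1=ae_1e_1^\T$, where $a=c/\sqrt T$. For small $c$, the two laws of the sample are within $0.1$ in total variation. By Pinsker's inequality, the two losses of any forecast sum to at least $c\min\{1,a^2X_{T,1}^2\}$. Under $\Theta_0$ we have $\P\{|X_{T,1}|\ge1\}>0.3$, so the two risks sum to at least $ca^2$.

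This proves the theorem when $\Lambda_\tau\le C_0$, for any absolute constant $C_0$. From now on $\Lambda_\tau>C_0$, with $C_0$ large.

\medskip\noindent\emph{Step 4. Choice of the frequencies.}
Let $\tau_0=\tau/2$ and $w=\lceil N/\tau_0\rceil$. For large $C_0$ we have $w\le\lfloor p/4\rfloor$. Let $m$ be the largest multiple of $w$ not exceeding $p/4$. Then $m\ge p/16\ge16$ and $\tau_0\ge N/m\ge2$.

Split $\{0,\dots,m-1\}$ into the groups $B_j=\{jw,\dots,jw+w-1\}$. Give every coordinate in $B_j$ the coefficient $\lambda=re^{2\pi\ii jw/N}$. All these coefficients satisfy
\begin{equation}\label{loglam}
|1-\lambda|\le|\log\lambda|\le\frac{2\pi m}N+\frac1{\tau_0}\le\frac{8m}N.
\end{equation}
Finally, set $\sigma^{-2}=T^2/m+\tau_0Te^{-m/16}$. Then $\sigma^2\le m/T^2\le1/(36m)$, as required in Step 1.

\medskip\noindent\emph{Step 5. The determinant at time $N$.}
The path of a coordinate in $B_j$ at times $0,\dots,N-1$ has a tridiagonal precision matrix, with quadratic form
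$$
\mathcal Q(f)=|f_0|^2/\tau_0+\sum_{t=1}^{N-1}|f_t-\lambda f_{t-1}|^2.
$$
For $l\in B_j$ we have $|1-\lambda e^{-2\pi\ii l/N}|\le(1+2\pi)/\tau_0$, because $w-1<N/\tau_0$. Let $f_t=\sum_{l\in B_j}g_le^{2\pi\ii lt/N}$. Parseval's identity and $|f_0|^2\le w\|g\|_2^2$ give $\mathcal Q(f)\le55(w/\tau_0)\|g\|_2^2$.

Consequently, the covariance of the path dominates that of $f$ when the $g_l$ are independent complex Gaussians of variance $a=\tau_0/(55w)$. So the $m\times N$ matrix of all paths has the law of $F+F'$, where $F$ has independent rows of this form and $F'$ is an independent circular Gaussian matrix.

By the Cauchy--Binet formula, $\zeta\mapsto\log\det[(F+\zeta F')(F+\zeta F')^*]$ is the logarithm of a sum of squared moduli of polynomials. It is therefore subharmonic. Since $\zeta F'$ has the law of $F'$ when $|\zeta|=1$, the mean value inequality gives $\E\log\det V\ge\E\log\det FF^*$.

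The matrix $FF^*$ is block diagonal, with blocks $aNG_jG_j^*$ for $w\times w$ standard complex Gaussian matrices $G_j$. By \eqref{wishart} and $w!\ge(w/e)^w$,
\begin{equation}\label{detN}
\E\log\det V\ge m\log\frac{aNw}{2e}\ge m\log\frac{N\tau_0}{300}.
\end{equation}

\medskip\noindent\emph{Step 6. The determinant at time $T$.}
We show that all paths on $\{0,\dots,T\}$ are close to one subspace of small dimension, in the spirit of \cite{LP62}. Put $T'=T+1$ and $\kappa=\lfloor m/16\rfloor\ge m/32$. Let $\mathcal E\subset\mathbb C^{T'}$ be spanned by the polynomials of degree less than $\kappa$ and by the vectors $(e^{2\pi\ii lt/T'})_t$ with $|l|\le\kappa$. Then $\dim\mathcal E\le m/4$.

A path is the sum of $(\lambda^t)_t$ times a variable of variance $\tau_0$ and of the $T$ vectors $f^{(s)}=(\lambda^{t-s}\mathbf 1_{\{t\ge s\}})_t$ times standard variables. All these variables are independent.

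By \eqref{loglam}, $|t\log\lambda|\le m/625$, and $\log\lambda$ has negative real part. Taylor's formula therefore approximates $\lambda^t$ by a polynomial in $\mathcal E$ with error at most $(m/625)^\kappa/\kappa!\le e^{-\kappa}$.

For $\kappa<|l|\le T'/2$, \eqref{loglam} gives
$$
|1-\lambda e^{-2\pi\ii l/T'}|\ge\frac{4|l|}{T'}-\frac{8m}N\ge\frac{2|l|}{T'}.
$$
Summing a geometric series, we find $|\sum_tf_t^{(s)}e^{-2\pi\ii lt/T'}|\le T'/|l|$. By Parseval's identity, the squared distance from $f^{(s)}$ to $\mathcal E$ is at most $2T'/\kappa\le64T'/m$.

Let $P$ be the orthogonal projector on $\mathcal E$. Summing over the $m$ coordinates gives
$$
\tr((\id-P)H)\le64T'^2+m\tau_0T'e^{-m/16}\le256\,m/\sigma^2.
$$
Also $\tr\,H=m\tau_0T'$. The determinant of a positive matrix is at most the product of the determinants of its compressions to $\mathcal E$ and $\mathcal E^\perp$. Hence
\begin{equation}\label{detT}
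\log\det(\id+2\sigma^2H)\le\frac m4\log(1+16\sigma^2\tau_0T)+512m.
\end{equation}

\medskip\noindent\emph{Step 7. Conclusion.}
Let
$$
\Lambda'=\log(\sigma^2\tau_0T)=-\log\Bigl(\frac{T}{m\tau_0}+e^{-m/16}\Bigr).
$$
Then $\Lambda'>0$ and $\Lambda'\ge c\Lambda_\tau-C$. By \eqref{IT}, \eqref{IN}, \eqref{detN} and \eqref{detT},
$$
I_N-I_T\ge m^2\bigl(\tfrac34\Lambda'-C\bigr).
$$
For large $C_0$ this is at least $cp^2\Lambda_\tau$, and \eqref{bayes} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low2}]
For a space $\mathcal F$ of real sequences on $\{0,\dots,N\}$, let
$$
\ell(\mathcal F)=\sup_{f\in\mathcal F\setminus\{0\}}\frac{f_N^2}{\sum_{t<N}f_t^2}.
$$
If the coordinates of regressors $v_t$ form a basis of $\mathcal F$, then $\ell(\mathcal F)=v_N^\T(\sum_{t<N}v_tv_t^\T)^{-1}v_N$. Let $\ell_K$ be its value for the polynomials of degree less than $K$.

The $j$th monic orthogonal polynomial on $\{0,\dots,N-1\}$ has squared norm $\prod_{i=-j}^j(N+i)$, times a factor that does not depend on $N$ \citep[\S2.8]{Sz75}. Since $1+\ell_K$ is a quotient of two Gram determinants,
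\begin{equation}\label{poly}
\log(1+\ell_K)=\sum_{j<K}\log\frac{N+1+j}{N-j}\ge\frac{K^2}{N+K}.
\end{equation}
In both cases below, $K\ge n/3$ and $N+K\le2T$.

\medskip\noindent\emph{Case 1. $p\ge2$.}
Write $X_t=(U_t,Y_t)$ with $U_t\in\mathbb R^{\lfloor p/2\rfloor}$ and $Y_t\in\mathbb R^{p'}$, where $p'=\lceil p/2\rceil$. Let $v_t\in\mathbb R^K$, with $K=\lfloor p/2\rfloor q$, collect the last $q$ values of $U$.

For $i\ge2$, let $U_{t+1,i}$ equal $U_{t+1-q,i-1}$ plus noise. After a reordering of the coordinates, $v_t$ is then a shift register, and the equation for $U_{t+1,1}$ can give it any real characteristic polynomial. We choose the roots $r\lambda_j$, where $\lambda_j=e^{\ii\delta(j-(K+1)/2)}$ for $1\le j\le K$, with $\delta>0$ small and $r<1$.

Let $Y_{t+1}=Lv_t+Z''_{t+1}$, where $L$ has i.i.d.\ standard normal entries under the prior. The resulting $\Theta$ belongs to $\mathcal S_{p,q}$ for every $L$. Reveal the whole path of $U$ to the forecaster, which can only lower the Bayes risk. The data on $L$ then consist of $N=T+q$ linear regressions. The posterior law of $Lv_T$ is Gaussian with covariance $\ell\,\id_{p'}$, where
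$$
\ell=v_T^\T\Bigl(\id+\sum_{t=-q}^{T-1}v_tv_t^\T\Bigr)^{-1}v_T.
$$
By Lemma~\ref{lem:amp}, as $r\uparrow1$ the variable $\ell$ converges in probability to $\ell(\mathcal F_\delta)$, where $\mathcal F_\delta$ consists of the real combinations of the sequences $(\lambda_j^t)_t$. As $\delta\to0$, divided differences show that $\mathcal F_\delta$ converges to the polynomials of degree less than $K$. Hence $\ell(\mathcal F_\delta)\to\ell_K$.

The Bayes risk is at least $\frac{p'}2\E\log(1+\ell)$. Fatou's lemma and \eqref{poly} give \eqref{explicit}, and with it the first claim.

For the second claim, choose $\delta$ and $r$ so that $\ell\ge\ell_K/2$ with probability at least $3/4$. By Anderson's inequality, the loss of any point forecast is, given the data, stochastically at least $\ell\chi^2_{p'}$. It thus exceeds $cp\,\ell$ with conditional probability at least $3/4$. The event $\mathcal L\ge cp\,\ell_K$ therefore has prior-averaged probability at least $9/16$, and we apply \eqref{poly}.

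\medskip\noindent\emph{Case 2. $p=1$.}
Here we perturb the frequencies themselves. Let $K=\lfloor q/2\rfloor$ and
$$
\phi_\theta(z)=1+z^{2K}+\sum_{j=1}^{K-1}\theta_j(z^j+z^{2K-j})+\theta_Kz^K,\qquad\theta\in\mathbb R^K.
$$
The function $z^{-K}\phi_\theta(z)$ is an arbitrary monic real polynomial of degree $K$ in $z+1/z$. So the set of $\theta$ for which the zeros of $\phi_\theta$ are $2K$ distinct points $e^{\pm\ii\omega_i}$, with $0<\omega_i<\pi$, is open. Let the prior be uniform on a closed ball $\mathfrak B$ in this set, centered at the point where $\omega_i=i\delta$.

Consider the stationary autoregression with lag polynomial $\phi_\theta(rz)$. It reads
$$
X_{t+1}+r^{2K}X_{t+1-2K}=-\theta^\T v_t+Z_{t+1},
$$
where $v_{t,j}=r^jX_{t+1-j}+r^{2K-j}X_{t+1-2K+j}$ for $j<K$, and $v_{t,K}=r^KX_{t+1-K}$. The first $2K$ observations form an initial state $W$. The other $N=T+q-2K$ observations are linear regressions in $\theta$. Let $V$ be their Gram matrix, $\widehat\theta$ their least-squares estimator, and $\varepsilon=1-r^2$.

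By Lemma~\ref{lem:amp}, as $r\uparrow1$ the sequence $\sqrt\varepsilon X_t$ converges in law to $\sum_ia_i\cos(\omega_it+\varphi_i)$. Here $a_i>0$, and the phases are independent and uniform given $\theta$. The matrix $(\cos(j\omega_i))_{0\le j<K,\,1\le i\le K}$ is invertible. So the limits of the coordinates of $\sqrt\varepsilon v_t$ form a basis of
$$
\mathcal F=\mathrm{span}\{(\cos(\omega_it+\varphi_i'))_t:\ i\le K\},
$$
where the $\varphi_i'$ are again independent and uniform. These sequences are linearly independent on $N\ge2K$ consecutive times. Thus $\varepsilon V$ has an invertible limit in law, and $\widehat\theta-\theta=O_\P(\sqrt\varepsilon)$.

The posterior density is proportional to
$$
\mathbf 1_{\mathfrak B}(\theta)\,g_{\theta,r}(\sqrt\varepsilon W)\exp\bigl\{-\tfrac12(\theta-\widehat\theta)^\T V(\theta-\widehat\theta)\bigr\},
$$
where $g_{\theta,r}$ is the density of $\sqrt\varepsilon W$. By Lemma~\ref{lem:amp}, $g_{\theta,r}(x)$ converges to a positive continuous function, uniformly for $\theta\in\mathfrak B$ and bounded $x$. The true parameter is almost surely interior to $\mathfrak B$. By dominated convergence, the total variation distance between the posterior and $\cN_K(\widehat\theta,V^{-1})$ tends to zero in probability. The posterior law of $\theta^\T v_T$ is therefore asymptotically Gaussian with variance $\ell(\mathcal F)$.

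Next let $\omega_i=i\delta$ and $\delta\to0$. We have
$$
\cos(i\delta t+\varphi_i')=\sum_{l<K}i^l\cos(\varphi_i'+l\pi/2)\frac{(\delta t)^l}{l!}+O(\delta^K).
$$
The determinant of $(i^l\cos(\varphi_i'+l\pi/2))_{i,l}$ is a trigonometric polynomial in the phases. Its coefficient at $e^{\ii\sum_i\varphi_i'}$ is a nonzero multiple of a Vandermonde determinant, so it vanishes only on a null set. Inverting this matrix shows that $\mathcal F$ converges almost surely to the polynomials of degree less than $K$. Hence $\ell(\mathcal F)\to\ell_K$.

Now choose $\delta$, then the radius of $\mathfrak B$, and then $r$. We can arrange that, with probability at least $3/4$, the posterior law of $\theta^\T v_T$ is as close as we wish in total variation to a Gaussian law with variance in $[\ell_K/2,2\ell_K]$.

On this event, any point forecast has loss at least $c\,\ell_K$ with conditional probability at least $3/4$. The conditional Bayes risk is the mutual information between $\theta^\T v_T$ and $\theta^\T v_T+Z_{T+1}$ under the posterior. This functional is translation invariant and weakly lower semicontinuous, so on the same event it is at least $\frac14\log(1+\ell_K/2)\ge\frac18\log(1+\ell_K)$. Both claims follow from \eqref{poly}.
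\end{proof}

\section{Auxiliary results}
The first lemma is related to the Tur\'an and Remez inequalities for exponential polynomials \citep{Na94}. Those inequalities compare the size of a sequence on two intervals. We need the stronger fact that the comparison survives the removal of any $5n$ directions from the associated convolution operator.

\begin{lemma}\label{lem:toep}
Let $A\in\mathbb R^{n\times n}$ with $\rho(A)\le1$, let $u,b\in\mathbb R^n$ and $f_t=u^\T A^tb$. For $N\ge14n$, let $\mathcal T=(f_{t-s}\mathbf 1_{\{t\ge s\}})_{0\le t,s<N}$. Then every matrix $R$ of rank at most $5n$ satisfies
$$
\|\mathcal T-R\|_2^2\ge e^{-Cn}N\sum_{t<3N}f_t^2.
$$
\end{lemma}

\begin{proof}
Put $r=e^{-n/N}$ and $g_t=r^tf_t$. For $|z|=1$,
$$
\widehat g(z)=\sum_{t\ge0}g_tz^t=u^\T(\id-rzA)^{-1}b=\frac{P(z)}{Q(z)},\qquad Q(z)=\prod_{j=1}^n(1-r\lambda_jz),
$$
where $\deg P\le n-1$ and the $\lambda_j$ are the eigenvalues of $A$.

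Let $D=\mathrm{diag}(r^t)_{t<N}$. Its condition number is at most $e^n$, and $D\mathcal TD^{-1}$ is the lower triangular Toeplitz matrix generated by $g$. Add to the latter the matrix with entries
$$
\sum_{j\ge1}g_{t-s+jN}=u^\T(rA)^t\bigl(\id-(rA)^N\bigr)^{-1}(rA)^{N-s}b,
$$
which has rank at most $n$. The sum is a circulant matrix with eigenvalues $\widehat g(\zeta_l)$, where $\zeta_l=e^{2\pi\ii l/N}$. Let $E$ be the set of indices of its $6n$ eigenvalues of largest modulus. The Eckart--Young theorem gives
\begin{equation}\label{EY}
\|\mathcal T-R\|_2^2\ge e^{-2n}\sum_{l\notin E}|\widehat g(\zeta_l)|^2.
\end{equation}

Let $z$ lie on the arc from $\zeta_l$ to $\zeta_{l+1}$. Among $\zeta_{l+1},\dots,\zeta_{l+7n}$, choose $n$ points $z_1,\dots,z_n$, in their natural order, whose indices are not in $E$. Then $|z-z_i|\le14\pi n/N$. Since $7n\le N/2$, we also have $|z_i-z_j|\ge4|i-j|/N$. The Lagrange coefficients for these nodes therefore satisfy
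$$
\sum_{i=1}^n\prod_{j\ne i}\frac{|z-z_j|}{|z_i-z_j|}\le\sum_{i=1}^n\frac{(7\pi n/2)^{n-1}}{(i-1)!\,(n-i)!}=\frac{(7\pi n)^{n-1}}{(n-1)!}\le(7\pi e)^n.
$$
Moreover, $|1-r\lambda_jz|\ge1-r\ge n/(2N)$, so $|Q(z_i)/Q(z)|\le(1+28\pi)^n$. Interpolating $P$ at the $z_i$, we obtain $|\widehat g(z)|^2\le C^n\sum_i|\widehat g(z_i)|^2$.

Integrate this inequality over the $N$ arcs. Each point $\zeta_l$ is used by at most $7n$ arcs, so Parseval's identity gives
$$
e^{-6n}\sum_{t<3N}f_t^2\le\sum_{t\ge0}g_t^2\le\frac{7nC^n}N\sum_{l\notin E}|\widehat g(\zeta_l)|^2.
$$
Together with \eqref{EY}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:amp}
Let $\lambda_1,\dots,\lambda_K$ be distinct points of the unit circle forming a set closed under conjugation. Let $A_r$ be the companion matrix of the scalar recursion with characteristic roots $r\lambda_j$. Let $v_{t+1}=A_rv_t+BZ_{t+1}$ be stationary with covariance $\Gamma_r$, where $B$ is fixed and has $e_1$ among its columns. Then, as $r\uparrow1$:
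\begin{enumerate}
\item[(a)] $(1-r^2)\Gamma_r\to\Gamma^0\succ0$ locally uniformly in the roots, and $\Gamma^0$ depends continuously on them;
\item[(b)] on any finite time interval, $(\sqrt{1-r^2}\,v_t)_t$ converges in law to $(A_1^t\xi)_t$, where $\xi\sim\cN_K(0,\Gamma^0)$;
\item[(c)] the coordinates of $\xi$ in an eigenbasis of $A_1$ are almost surely nonzero. Those belonging to roots in the open upper half-plane are independent circular Gaussians.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots are simple, so the left eigenvectors $y_j^*$ of $A_r$ can be chosen continuously in $r$ and in the roots, and conjugate for conjugate roots. The Lyapunov equation gives
$$
y_i^*\Gamma_ry_j=\frac{y_i^*BB^\T y_j}{1-r^2\lambda_i\bar\lambda_j}.
$$
After multiplication by $1-r^2$, this tends to zero for $i\ne j$, and to $\|B^\T y_j\|_2^2$ for $i=j$. The latter is positive because $e_1$ is a cyclic vector of a companion matrix. This proves (a). The limit is diagonal in the eigenbasis and conjugate roots have conjugate coordinates, which gives (c). For (b), note that the innovations multiplied by $\sqrt{1-r^2}$ tend to zero.
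\end{proof}

\end{document}
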